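\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\jcb}{\mathrm{jcb}}

\begin{document}
\title{A direct proof of the Effros-Ruan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007 Haagerup and Musat established, with constant one, the
Grothendieck-type inequality that Effros and Ruan had conjectured for
jointly completely bounded bilinear forms on C$^*$-algebras. Their
proof and its later simplifications reduce the problem to Haagerup's
noncommutative Grothendieck theorem, by means of type III factors,
Cuntz algebras or embezzlement states. We give a short proof, again
with constant one, which uses neither that theorem nor these tools.
One matrix recursion, run from left to right over the first algebra
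and from right to left over the second, produces two test matrices on
which the form can be evaluated exactly. The Hahn-Banach theorem then
supplies the states.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental theorem of Grothendieck's R\'esum\'e \cite{Gro} says
that a bounded bilinear form on $C(K_1)\times C(K_2)$ is dominated, up
to a universal multiple of its norm, by the product of the $L_2$-norms
of two probability measures. Its extension to C$^*$-algebras is due to
Pisier \cite{Pi78}, under an approximation hypothesis, and to Haagerup
\cite{Ha} in general: to every bounded bilinear form $u$ on a pair of
C$^*$-algebras $A$, $B$ one can associate states $f_1,f_2$ on $A$ and
$g_1,g_2$ on $B$ with
\begin{equation}\label{ncgt}
|u(a,b)|\leq \|u\|\,\bigl(f_1(aa^*)+f_2(a^*a)\bigr)^{1/2}
\bigl(g_1(b^*b)+g_2(bb^*)\bigr)^{1/2}.
\end{equation}

In operator space theory one also evaluates $u$ on matrices. For
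$X\in M_m(A)$ and $Y\in M_m(B)$, put
\[
u_m(X,Y):=\sum_{i,j,k,l}u\bigl(X(i,j),Y(k,l)\bigr)\,e_{ij}\otimes e_{kl}
\in M_m(\mathbb C)\otimes M_m(\mathbb C).
\]
The form $u$ is \emph{jointly completely bounded} (j.c.b.) when
$\|u\|_{\jcb}:=\sup_m\|u_m\|$ is finite. This number is the completely
bounded norm of the map $A\to B^*$ induced by $u$.

In 1991 Effros and Ruan \cite{ER} conjectured that j.c.b.\ forms
satisfy inequality \eqref{main} below, up to a universal constant.
Pisier and Shlyakhtenko \cite{PS} confirmed this, with constant
$2^{3/2}$, when one of the two algebras is exact. The general case was
settled by Haagerup and Musat \cite{HM}, who also showed that their
constant is optimal.

\begin{theorem}[Haagerup-Musat]\label{thm}
If $u$ is a j.c.b.\ bilinear form on a pair of C$^*$-algebras $A$ and
$B$, then one can find states $f_1,f_2$ on $A$ and $g_1,g_2$ on $B$
such that
\begin{equation}\label{main}
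|u(a,b)|\leq \|u\|_{\jcb}\bigl(f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}
+f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}\bigr)
\end{equation}
for every $a\in A$ and $b\in B$.
\end{theorem}

The earlier proofs known to us all tensor $u$ with an auxiliary form
and apply \eqref{ncgt} to the result. The auxiliary form comes from
type III factors in \cite{HM} and in Pisier's survey
\cite[Section 18]{Pi12}, and from KMS states on Cuntz algebras in de
Laat's proof \cite{dL}. The most elementary proof is that of Regev and
Vidick \cite{RV}, who use embezzlement states and a family of matrices
adapted to them. Their reduction is finite dimensional, but it still
requires the whole of Haagerup's theorem, including its sharp constant.

The purpose of this paper is to prove Theorem \ref{thm} directly. The
complete argument is about as long as the reduction in \cite{RV}, and
it does not use \eqref{ncgt} or any other inequality of Grothendieck
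or Khintchine type. Its prerequisites are the first properties of
C$^*$-algebras and the Hahn-Banach theorem.

The idea is as follows. Given $a_1,\dots,a_n\in A$, consider the sum
of $N$ copies of the row $(a_1,\dots,a_n)$, each acting on its own
factor of $(\mathbb C^{n+1})^{\otimes N}$. The norm of this sum can be
of order $N$. We add the copies one at a time, and at each step we make
a correction which keeps the norm of order $\sqrt N$ and preserves a
triangular shape. For $b_1,\dots,b_n\in B$ we do the same, taking the
factors in the opposite order. When the two matrices are paired, each
correction either meets a zero entry of the other matrix or averages
out.

This idea has ancestors in harmonic analysis. The closest is the work
of Fournier \cite{Fo}, who used the Schur algorithm to construct
bounded scalar functions with prescribed lacunary Fourier coefficients
and a one-sided restriction on the remaining spectrum. Proposition
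\ref{construction} below is a weighted, operator-valued analogue of
that construction. The link between such interpolation results and the
commutative Grothendieck theorem is classical: see Blei's Parseval-type
formulas \cite{Bl77,Bl11}, the proof of Pe\l czy\'nski and Wojtaszczyk
through Paley's inequality (in \cite{Pe}), and also \cite{Fo}. An
operator-valued Paley inequality was proved by Lust-Piquard and Pisier
\cite{LP}. The correction $-Za_k^*Z$ in \eqref{blocks} is modelled on
the usual solution of Parrott's completion problem \cite{Pa,DKW}.
Finally, the use of weighted inequalities such as \eqref{weighted},
and the standard separation argument that turns them into states,
follow \cite{PS} (see also \cite{HM,RV}). No result of these papers is
assumed in our proof, which occupies Section 2. Section 3 records two
consequences.

\section{Proof of the Effros-Ruan conjecture}

Fix $n\geq1$ and numbers $p_0,\dots,p_n>0$ with sum $1$, and let
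$I=\{0,1,\dots,n\}$. The indices $k,l$ will always run through
$1,\dots,n$. We write the elements of $I^N$ as words
$\omega=i_1\cdots i_N$ and set $p_\omega:=p_{i_1}\cdots p_{i_N}$. The
set $I^0$ consists of the empty word $\emptyset$, and $p_\emptyset=1$.

For $\omega,\omega'\in I^N$, write $\omega\prec\omega'$ if the two
words are distinct and $\omega$ has the letter $0$ at the first
position where they differ. In other words,
\[
\omega=\alpha0\beta,\qquad \omega'=\alpha k\beta'
\]
for a letter $k\geq1$ and possibly empty words $\alpha,\beta,\beta'$,
all uniquely determined. This relation is transitive. Indeed, let
$\omega\prec\omega'\prec\omega''$, with first differences at positions
$j$ and $j'$, respectively. Then $j\neq j'$, since
$\omega'_j\neq0=\omega'_{j'}$. Hence $\omega$ and $\omega''$ first
differ at position $\min(j,j')$, and there $\omega$ has the letter $0$.

Let $A$ be a C$^*$-algebra with unitization $\widetilde A$. A
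\emph{row contraction} over $A$ is a row
$\mathbf a=(a_1,\dots,a_n)\in M_{1,n}(A)$ with
$\|\sum_k a_ka_k^*\|\leq1$. For such a row we put
\[
\kappa(\mathbf a):=p_0+\Bigl\|\sum_k p_k\,a_k^*a_k\Bigr\|.
\]

\begin{lemma}\label{rotation}
Let $\mathbf a$ be a row contraction, $r\geq1$ and
$\varepsilon=r-\sqrt{r^2-1}$. Then the matrix
\[
W=(W_{ij})_{i,j\in I}:=
\begin{pmatrix} r-\varepsilon&\mathbf a\\
-\mathbf a^*& r1_n-\varepsilon\,\mathbf a^*\mathbf a\end{pmatrix}
\in M_{n+1}(\widetilde A)
\]
has norm at most $r$.
\end{lemma}

\begin{proof}
Consider
\[
J=\begin{pmatrix}1&0\\0&\mathbf a\end{pmatrix}\in M_{2,n+1}(\widetilde A),
\qquad
R=\begin{pmatrix}r-\varepsilon&1\\-1&r-\varepsilon\end{pmatrix}.
\]
Then $J$ is a contraction, $R/r$ is a rotation, and
$W=J^*RJ+r(1-J^*J)$. Thus $W=V^*(R\oplus r1_{n+1})V$, where $V$ is the
isometry obtained by placing $J$ above $(1-J^*J)^{1/2}$.
\end{proof}

\begin{prop}\label{construction}
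Let $\mathbf a$ be a row contraction over $A$, and let $N\geq0$. There
exist a matrix $X=(X(\omega,\omega'))_{\omega,\omega'\in I^N}$ with
entries in $A$, and elements $c_\beta\in\widetilde A$ indexed by the
words of length less than $N$, such that
\begin{enumerate}
\item[(a)] $\|X\|\leq1+\sqrt{\kappa(\mathbf a)N}$;
\item[(b)] $X(\omega,\omega')=0$ unless $\omega\prec\omega'$;
\item[(c)] $X(\alpha0\beta,\alpha'k\beta)=\delta_{\alpha\alpha'}\,a_kc_\beta$
whenever $\alpha0\beta,\ \alpha'k\beta\in I^N$ and $k\geq1$;
\item[(d)] $\sum_{\beta\in I^j}p_\beta c_\beta=1$ for $0\leq j<N$.
\end{enumerate}
\end{prop}

\begin{proof}
For $N=0$ take $X=0$. Let $N\geq1$, and suppose that $X'$ and
$(c'_\beta)$ have been found for $N-1$. Write
$\kappa=\kappa(\mathbf a)$, and let $W$ be given by Lemma
\ref{rotation} with $r=1+\sqrt{\kappa N}$. Since
$\varepsilon=(r+\sqrt{r^2-1})^{-1}\leq(2\sqrt{\kappa N})^{-1}$, we have
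\[
h:=\sum_{i\in I}p_iW_{ii}
=r-\varepsilon\Bigl(p_0+\sum_kp_ka_k^*a_k\Bigr)
\geq 1+\sqrt{\kappa N}-\frac{\kappa}{2\sqrt{\kappa N}}
\geq1+\sqrt{\kappa(N-1)}.
\]
Regard the elements of $\widetilde A$ as constant diagonal matrices
indexed by $I^{N-1}$. Then $Z:=X'h^{-1}$ is a contraction, by (a) for
$X'$. Define
\begin{equation}\label{recursion}
X:=\operatorname{diag}(1,Z,\dots,Z)\;W\;\operatorname{diag}(Z,1,\dots,1),
\end{equation}
where the blocks are indexed by the \emph{last} letter, that is,
$X(\omega i,\omega'j)=X_{ij}(\omega,\omega')$ for
$\omega,\omega'\in I^{N-1}$ and $i,j\in I$. Then
$\|X\|\leq\|W\|\leq r$, which is (a). Since $W_{00}$ is a scalar, the
blocks are
\begin{equation}\label{blocks}
X_{00}=ZW_{00},\qquad X_{0k}=a_k,\qquad
X_{k0}=-Za_k^*Z,\qquad X_{kl}=ZW_{kl}.
\end{equation}
Their entries lie in $A$, because $A$ is an ideal of $\widetilde A$.

The block $X_{0k}$ is diagonal, and $\omega0\prec\omega k$. By (b) for
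$X'$ and transitivity, every other block is supported on pairs
$\omega\prec\omega'$, and for these pairs $\omega i\prec\omega'j$ for
all $i,j\in I$. This proves (b).

Finally, set
\[
c_\emptyset:=1,\qquad c_{\beta i}:=c'_\beta\,h^{-1}W_{ii}\quad(i\in I).
\]
For the empty suffix, (c) says that $X_{0k}=a_k$, and (d) is trivial.
For a suffix $\beta i$, (c) follows from $X_{ii}=X'h^{-1}W_{ii}$ and
(c) for $X'$. By the definition of $h$ we have
$\sum_{i\in I}p_ic_{\beta i}=c'_\beta$, so (d) is inherited as well.
\end{proof}

Now let $B$ be a second C$^*$-algebra and $u:A\times B\to\mathbb C$ a
bilinear form.

\begin{prop}\label{pairing}
Let $\mathbf a$ and $\mathbf b$ be row contractions over $A$ and $B$,
let $N\geq1$, and put $m=(n+1)^N$. There exist $X\in M_m(A)$,
$Y\in M_m(B)$ and a unit vector $\xi\in\mathbb C^m\otimes\mathbb C^m$
such that $\|X\|\leq1+\sqrt{\kappa(\mathbf a)N}$,
$\|Y\|\leq1+\sqrt{\kappa(\mathbf b)N}$ and
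\begin{equation}\label{identity}
\langle u_m(X,Y)\xi,\xi\rangle=N\sum_k\sqrt{p_0p_k}\;u(a_k,b_k).
\end{equation}
\end{prop}

\begin{proof}
Take $X$ and $(c_\beta)$ from Proposition \ref{construction}. Apply
the same proposition to $\mathbf b$, and then read all words backwards.
This permutation of the indices changes neither the norm nor the
weights $p_\omega$. By (a), (c) and (d), it gives a matrix $Y$ with the
stated norm bound, and elements $d_\alpha\in\widetilde B$, such that
\begin{equation}\label{mirror}
Y(\alpha0\beta,\alpha k\beta')=\delta_{\beta\beta'}\,b_kd_\alpha,
\qquad\sum_{\alpha\in I^j}p_\alpha d_\alpha=1\quad(0\leq j<N).
\end{equation}
For the unit vector
$\xi:=\sum_{\omega\in I^N}\sqrt{p_\omega}\,e_\omega\otimes e_\omega$ we
have
\[
\langle u_m(X,Y)\xi,\xi\rangle
=\sum_{\omega,\omega'\in I^N}\sqrt{p_\omega p_{\omega'}}\;
u\bigl(X(\omega,\omega'),Y(\omega,\omega')\bigr).
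\]
By (b), only pairs $(\omega,\omega')=(\alpha0\beta,\alpha k\beta')$
contribute. By \eqref{mirror}, we may further restrict to
$\beta=\beta'$, and then $X(\omega,\omega')=a_kc_\beta$ by (c). The sum
is therefore equal to
\[
\sum_{j=1}^N\sum_k\sqrt{p_0p_k}\;
u\Bigl(a_k\sum_{\beta\in I^{N-j}}p_\beta c_\beta\,,\;
b_k\sum_{\alpha\in I^{j-1}}p_\alpha d_\alpha\Bigr).
\]
Both inner sums equal $1$, and \eqref{identity} follows.
\end{proof}

\begin{cor}\label{cor}
Suppose that $u$ is j.c.b. For all $n\geq1$, $a_1,\dots,a_n\in A$,
$b_1,\dots,b_n\in B$ and $\lambda_1,\dots,\lambda_n>0$,
\begin{multline}\label{weighted}
\sum_k\lambda_k|u(a_k,b_k)|\leq\|u\|_{\jcb}
\Bigl(\Bigl\|\sum_ka_ka_k^*\Bigr\|
+\Bigl\|\sum_k\lambda_k^2a_k^*a_k\Bigr\|\Bigr)^{1/2}\\
\times\Bigl(\Bigl\|\sum_kb_kb_k^*\Bigr\|
+\Bigl\|\sum_k\lambda_k^2b_k^*b_k\Bigr\|\Bigr)^{1/2}.
\end{multline}
\end{cor}

\begin{proof}
After multiplying each $a_k$ by a scalar of modulus one, we have
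$u(a_k,b_k)\geq0$. By homogeneity we may also assume that
$\|\sum_ka_ka_k^*\|=\|\sum_kb_kb_k^*\|=1$. Choose
$p_0=(1+\sum_k\lambda_k^2)^{-1}$ and $p_k=p_0\lambda_k^2$. The two sums
of norms in \eqref{weighted} are then $\kappa(\mathbf a)/p_0$ and
$\kappa(\mathbf b)/p_0$, and Proposition \ref{pairing} gives
\begin{equation}\label{finite}
Np_0\sum_k\lambda_ku(a_k,b_k)\leq\|u_m\|
\bigl(1+\sqrt{\kappa(\mathbf a)N}\bigr)
\bigl(1+\sqrt{\kappa(\mathbf b)N}\bigr).
\end{equation}
Use $\|u_m\|\leq\|u\|_{\jcb}$, divide by $Np_0$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We may assume that $\|u\|_{\jcb}=1$. Let $Q(A)$ and $Q(B)$ be the sets
of positive functionals of norm at most one on $A$ and $B$. The set
$K=Q(A)^2\times Q(B)^2$ is convex and weak$^*$-compact. Each choice of
$a\in A$, $b\in B$ and $s,t>0$ defines a continuous affine function of
$(f_1,f_2,g_1,g_2)\in K$, namely
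\[
F_{a,b,s,t}:=sf_1(aa^*)+s^{-1}g_1(b^*b)+tf_2(a^*a)+t^{-1}g_2(bb^*)
-2|u(a,b)|.
\]
The finite sums of these functions form a convex cone $\mathcal C$ in
$C(K,\mathbb R)$. The maximum of $\sum_kF_{a_k,b_k,s_k,t_k}$ on $K$ is
\begin{multline*}
\Bigl\|\sum_ks_ka_ka_k^*\Bigr\|+\Bigl\|\sum_kt_ka_k^*a_k\Bigr\|\\
+\Bigl\|\sum_kt_k^{-1}b_kb_k^*\Bigr\|+\Bigl\|\sum_ks_k^{-1}b_k^*b_k\Bigr\|
-2\sum_k|u(a_k,b_k)|.
\end{multline*}
This number is nonnegative: apply \eqref{weighted} to $s_k^{1/2}a_k$,
$t_k^{-1/2}b_k$ and $\lambda_k=(t_k/s_k)^{1/2}$, and use
$2\sqrt{xy}\leq x+y$. Hence $\mathcal C$ is disjoint from the open
convex cone of strictly negative functions. By the Hahn-Banach theorem,
there is a probability measure on $K$ for which every member of
$\mathcal C$ has nonnegative integral.

Let $(f_1,f_2,g_1,g_2)\in K$ be the barycenter of this measure. All the
functions $F_{a,b,s,t}$ are nonnegative at this point. Since
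$\inf_{s>0}(sx+s^{-1}y)=2\sqrt{xy}$ for $x,y\geq0$, taking the infimum
over $s$ and $t$ yields \eqref{main}. Finally, each of the four
functionals is dominated by a state, and \eqref{main} remains true when
they are replaced by these states.
\end{proof}

\section{Applications}

Since the test matrices are explicit, the proof also gives an estimate
at a finite matrix level.

\begin{prop}
Let $u:A\times B\to\mathbb C$ be a bounded bilinear form, and let
$\eta,\lambda_1,\dots,\lambda_n>0$. If $N$ is an integer with
$N\geq\eta^{-2}(1+\sum_k\lambda_k^2)$ and $m=(n+1)^N$, then
\eqref{weighted} holds with $(1+\eta)^2\|u_m\|$ in place of
$\|u\|_{\jcb}$.
\end{prop}

\begin{proof}
In the proof of Corollary \ref{cor} we have
$\kappa(\mathbf a)N\geq p_0N\geq\eta^{-2}$. Hence
$1+\sqrt{\kappa(\mathbf a)N}\leq(1+\eta)\sqrt{\kappa(\mathbf a)N}$, and
likewise for $\mathbf b$. Insert these bounds in \eqref{finite}.
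\end{proof}

This value of $m$ is not economical. With the help of \eqref{ncgt},
Regev and Vidick \cite{RV} obtain estimates in which the matrix size
does not depend on $n$.

The consequences of Theorem \ref{thm} drawn in \cite[Section 3]{HM}
depend only on its statement. As an example, we recall the
decomposition by which Haagerup and Musat settled a conjecture of
Blecher (Conjecture $0.2'$ in \cite{PS}).

\begin{cor}
Let $u$ and $f_1,f_2,g_1,g_2$ be as in Theorem \ref{thm}. Then $u$ is
the sum of two bilinear forms $u_1$, $u_2$ satisfying
\begin{align*}
|u_1(a,b)|&\leq\|u\|_{\jcb}\,f_1(aa^*)^{1/2}g_1(b^*b)^{1/2},\\
|u_2(a,b)|&\leq\|u\|_{\jcb}\,f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}
\end{align*}
for every $a\in A$ and $b\in B$.
\end{cor}

\begin{proof}
By \cite[Proposition 5.1 and the remark following its proof]{Xu}, a
bilinear form whose modulus is at most
\[
C f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}+C f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}
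\]
is a sum of two bilinear forms, bounded in modulus by the first and the
second term, respectively. Apply this to \eqref{main}.
\end{proof}

\end{document}
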